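\documentclass[11pt, reqno]{article}

\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand*{\Im}{\operatorname{Im}}
\newcommand*{\hcap}{\operatorname{hcap}}
\renewcommand*{\P}{\mathbb{P}}
\renewcommand*{\H}{\mathbb{H}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\barH}{\overline{\mathbb{H}}}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\cU}{\mathcal{U}}
\newcommand*{\SLEk}{SLE$_\kappa$}

\title{A short proof of the support theorem for SLE curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tran and Yuan proved that the support of \SLEk{} in the sup-norm is the closure of the set of Loewner curves with regular driving functions. We give a short proof of both inclusions that treats all $\kappa>0$ at once and uses no property of SLE beyond its definition and the existence of its trace.
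\end{abstract}

\section{Introduction}
\subsection{Overview}

A point belongs to the support of a probability measure if each of its neighbourhoods has positive mass. For a diffusion, the theorem of Stroock and Varadhan \cite{SV} describes the support as the closure of the set of paths obtained when the noise is replaced by a regular function. Tran and Yuan \cite{TY} established the counterpart of this for SLE.

To state it, write $\gamma^\lambda$ for the Loewner trace with driving function $\lambda$, and $\gamma^\kappa$ for the \SLEk{} trace, which is driven by $\sqrt\kappa B$ with $B$ a standard Brownian motion. Let $\cD$ consist of the functions $\lambda\colon[0,1]\to\R$ with $\lambda(0)=0$ and
\begin{equation*}
\lim_{\delta\to0}\ \sup_{0<|t-s|<\delta}\frac{|\lambda(t)-\lambda(s)|}{\sqrt{|t-s|}}=0 .
\end{equation*}
By a \emph{simple curve} we mean a continuous injective map $[0,T]\to\H\cup\{0\}$ starting at $0$. It is a \emph{simple trace} if it is parametrised by half-plane capacity. Let $\cS$ be the closure of the set of simple traces in $C([0,1],\barH)$. Throughout, $\|\cdot\|$ is the sup-norm.

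\begin{theorem}[Tran--Yuan]\label{t:main}
For every $\kappa>0$, the support of the law of $\gamma^\kappa$ in $C([0,1],\barH)$ equals
\begin{equation*}
\overline{\{\gamma^\lambda:\lambda\in\cD\}}=\cS .
\end{equation*}
\end{theorem}

In \cite{TY}, the curves $\gamma^\lambda$, $\lambda\in\cD$, are shown to lie in the support by a quantitative comparison of Loewner chains. This needs equicontinuity of the Loewner maps of $\lambda$, which comes from the theory of John domains. For $\kappa>4$ it also needs hitting time estimates for the reverse flow and a theorem of Zhan on the boundary of SLE hulls. The opposite inclusion is derived from Tran's Wong--Zakai theorem \cite{Tran} for $\kappa\neq8$, and from the convergence of the UST Peano curve \cite{LSW} for $\kappa=8$.

Related results are known. Miller and Wu \cite[Lemma 2.3]{MW} showed that SLE stays in a neighbourhood of a given simple path with positive probability. Gwynne, Miller and Qian \cite[Lemma A.1]{GMQ} iterate a statement of this type, by the domain Markov property, to make SLE track a simple path. Their lemma concerns unparametrised curves in the range where SLE is not boundary filling. Yuan \cite{Yuan} proved by a topological analysis that every Loewner trace is a uniform limit of simple ones.

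Our proof uses none of these results and estimates. We deduce the theorem from two statements.

\begin{proposition}\label{p:main}
Let $\kappa,\varepsilon>0$ and let $\gamma$ be a simple trace on $[0,1]$. Then $\P(\|\gamma^\kappa-\gamma\|<\varepsilon)>0$, and $\|\gamma^\lambda-\gamma\|<\varepsilon$ for some piecewise linear $\lambda\in\cD$.
\end{proposition}

\begin{proposition}\label{p:approx}
Let $\kappa>0$. Almost surely $\gamma^\kappa\in\cS$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
The support contains $\cS$ by Proposition \ref{p:main}, and is contained in $\cS$ by Proposition \ref{p:approx}. Proposition \ref{p:main} also gives $\cS\subseteq\overline{\{\gamma^\lambda:\lambda\in\cD\}}$. The reverse inclusion holds because functions in $\cD$ generate simple traces, see (L5) below.
\end{proof}

\subsection{Strategy}

The obstacle is that nearby driving functions can have distant traces \cite[Example 4.49]{Law}. More precisely, let $F^\xi$ be the inverse Loewner map of $\xi$ at its final time, centred so that $0$ goes to the tip. Then $F^\xi(z)$ is continuous in $\xi$ for $z\in\H$, but not for $z=0$.

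Cut a \emph{simple} target curve at a time $t_1$ and map out its first piece. The remainder is a compact set $A\subseteq\H\cup\{0\}$, so $0$ is the only troublesome point. To deal with it, we let the Brownian motion run freely during the last instants before $t_1$. With positive probability this moves $A$ very little, but moves all of it into $\H$, where the dependence on the earlier part of the driving function is continuous. Once the driving function is fixed up to $t_1$, we pull back the neighbourhoods of the remaining pieces by its map and start again. No modulus of continuity is needed for this map, and the boundary behaviour of the random curve plays no role. The same argument produces a piecewise linear driving function.

For Proposition \ref{p:approx}, we replace each of finitely many short pieces of the curve by an arc inside it, and keep the arcs apart by small upward translations.

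Several ideas are borrowed. Choosing earlier increments after later ones, in order to profit from a positive distance to $\R$, is the central idea of \cite{TY}. We apply it only within a single step, and to a deterministic set. Our last step, the return to the capacity parametrisation, is as in \cite[Proposition 6.4]{TY}. Proceeding forward piece by piece is in the spirit of \cite{GMQ}. Upward translations are used to remove self-intersections in \cite{Yuan}, at a dense set of times.

\subsection{Organization of the paper}
Section \ref{s:def} fixes notation and lists the standard facts that we use. Section \ref{s:compare} contains the one-step lemma. Propositions \ref{p:main} and \ref{p:approx} are proved in Sections \ref{s:follow} and \ref{s:approx}. Section \ref{s:further} has some closing remarks.

\section{Definitions and properties}\label{s:def}

\textbf{Loewner chains.} A \emph{driver} on $[0,T]$ is a continuous function $\lambda\colon[0,T]\to\R$ with $\lambda(0)=0$. Let $g_t$ solve
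\begin{equation*}
\partial_t g_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z ,
\end{equation*}
and let $K_t$ be the set of $z\in\barH$ for which $g_\cdot(z)-\lambda$ has reached $0$ by time $t$. This set is compact, $\hcap K_t=2t$, and $F_t(z)=g_t^{-1}(z+\lambda(t))$ maps $\H$ conformally onto $\H\setminus K_t$. We write $K^\lambda=K_T$ and $F^\lambda=F_T$.

Let $\Omega_T$ be the set of drivers on $[0,T]$ for which the \emph{trace} $\gamma^\lambda(t)=\lim_{\H\ni z\to0}F_t(z)$ exists and is continuous on $[0,T]$. For such a driver, $\H\setminus K_t$ is the unbounded component of $\H\setminus\gamma^\lambda[0,t]$, and $F_t$ extends continuously to $\barH$ \cite[Theorem 4.1]{RS}. Moreover $\gamma^\lambda[0,T]\subseteq K^\lambda$ and $F^\lambda(0)=\gamma^\lambda(T)$.

For drivers $\mu$ on $[0,S]$ and $\nu$ on $[0,T]$, let $\mu\oplus\nu$ be the driver on $[0,S+T]$ that equals $\mu$ up to time $S$ and $\mu(S)+\nu(\cdot-S)$ afterwards. We use the following standard facts.

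\begin{itemize}
\item[(L1)] \emph{Concatenation and scaling.} We have $F^{\mu\oplus\nu}=F^\mu\circ F^\nu$. If $\mu\in\Omega_S$ and $\nu\in\Omega_T$, then $\mu\oplus\nu\in\Omega_{S+T}$, and its trace is $\gamma^\mu$ followed by $F^\mu\circ\gamma^\nu$. Replacing $\lambda$ by $c\lambda(\cdot/c^2)$ replaces $F^\lambda$ by $cF^\lambda(\cdot/c)$ and $\gamma^\lambda$ by $c\gamma^\lambda(\cdot/c^2)$.

\item[(L2)] \emph{Small drivers.} For a driver $\lambda$ on $[0,T]$ we have $|F^\lambda(z)-z|\le3\|\lambda\|+4\sqrt T$ for all $z$. (The path $t\mapsto g_t(F^\lambda(z))$ runs from $F^\lambda(z)$ to $z+\lambda(T)$, with speed at most $2/\sqrt T$ outside the disc of radius $\|\lambda\|+\sqrt T$ about $0$.)

\item[(L3)] \emph{Stability.} Let $\xi\to\lambda$ uniformly on $[0,T]$. Then $F^\xi\to F^\lambda$ uniformly on compact subsets of $\H$, and eventually $K^\xi$ lies in any given neighbourhood of $K^\lambda$. (This is Gr\"onwall's inequality for the backward and the forward flow, away from the singularity. See \cite[Section 4.7]{Law}.)

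\item[(L4)] \emph{Simple curves} \cite[Section 4.1]{Law}. For a simple curve $\sigma$, the function $t\mapsto\hcap\sigma[0,t]$ is continuous and strictly increasing. Every simple trace $\gamma$ is the trace of a driver $\lambda$, with $K_t=\gamma[0,t]$. If $\lambda=\lambda_1\oplus\lambda_2$, then $\lambda_1$ and $\lambda_2$ generate simple traces as well.

\item[(L5)] \emph{Existence of traces.} Almost surely $\sqrt\kappa B|_{[0,T]}\in\Omega_T$ \cite{RS,LSW}. A driver whose $1/2$-H\"older seminorm is below a universal constant generates a simple trace \cite{MR}. By (L1), so does every function in $\cD$ and every piecewise linear driver.

\item[(L6)] \emph{Continuity of capacity} \cite[Lemma 4.4]{Kem}. If curves in $\barH$ starting at $0$ converge uniformly, then the half-plane capacities of their filled ranges converge to that of the limit.
\end{itemize}

\medskip
\noindent\textbf{Routes.} A \emph{route} $\cU$ of length $n$ on $[0,T]$ consists of times $0=t_0<\dots<t_n=T$ and relatively open sets $U_1,\dots,U_n\subseteq\barH$. A curve $\alpha$ \emph{follows} $\cU$ if $\alpha[t_{k-1},t_k]\subseteq U_k$ for all $k$.

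Given a curve $\gamma$, a number $\varepsilon>0$ and a partition, consider the route with
\begin{equation}\label{e:route}
U_k=\{z\in\barH: |z-\gamma(t)|<\varepsilon\text{ for all }t\in[t_{k-1},t_k]\}.
\end{equation}
Any curve $\alpha$ that follows it satisfies $\|\alpha-\gamma\|<\varepsilon$. If the partition is fine enough, then $\gamma$ itself follows it.

For a route $\cU$ of length $n\ge2$ and $\mu\in\Omega_{t_1}$, let $\cU^\mu$ be the route of length $n-1$ on $[0,T-t_1]$ with times $t_k-t_1$, $k\ge1$, and sets $(F^\mu)^{-1}(U_k)$, $k\ge2$. These sets are open since $F^\mu$ is continuous on $\barH$. By (L1), for $\nu\in\Omega_{T-t_1}$,
\begin{equation}\label{e:split}
\gamma^{\mu\oplus\nu}\text{ follows }\cU\quad\Longleftrightarrow\quad
\gamma^\mu[0,t_1]\subseteq U_1\ \text{ and }\ \gamma^\nu\text{ follows }\cU^\mu .
\end{equation}

\medskip
\noindent\textbf{Large sets.} Fix $\kappa>0$ from now on. To prove both parts of Proposition \ref{p:main} together, call a set of drivers on $[0,T]$ \emph{large} if it is not a null set for the law of $\sqrt\kappa B|_{[0,T]}$ and contains a piecewise linear driver.

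\begin{itemize}
\item[(a)] If $O$ is a nonempty open set of drivers on $[0,T]$, then $O\cap\Omega_T$ is large.
\item[(b)] Let $E$ be a set of drivers on $[0,S+T]$. If $\{\nu:\mu\oplus\nu\in E\}$ is large for a large set of drivers $\mu$ on $[0,S]$, then $E$ is large. The same holds if we fix $\nu$ first and let $\mu$ vary.
\end{itemize}

Property (a) follows from (L5), the full support of Wiener measure, and the density of piecewise linear drivers. For (b), note that if $E$ were null, then almost all its sections would be null, by independence of increments and Fubini's theorem. Also, $\mu\oplus\nu$ is piecewise linear whenever $\mu$ and $\nu$ are.

\section{Comparing two Loewner maps at the tip}\label{s:compare}

The next lemma would be immediate from (L3) and (a) if $A$ did not contain $0$.

\begin{lemma}\label{l:step}
Let $\lambda\in\Omega_T$, let $A\subseteq\H\cup\{0\}$ be compact, and let $\varepsilon>0$. Then the set of $\xi\in\Omega_T$ with
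\begin{equation}\label{e:close}
\|\xi-\lambda\|<\varepsilon\qquad\text{and}\qquad\sup_{z\in A}|F^\xi(z)-F^\lambda(z)|<\varepsilon
\end{equation}
is large.
\end{lemma}

\begin{proof}
For $h\in(0,T)$, put $c=\sqrt{1-h/T}$ and compress $\lambda$ to the driver $\lambda_h=c\lambda(\cdot/c^2)$ on $[0,T-h]$. For $\nu\in\Omega_h$, (L1) gives
\begin{equation*}
F^{\lambda_h\oplus\nu}(z)=cF^\lambda\bigl(F^\nu(z)/c\bigr).
\end{equation*}
As $h+\|\nu\|\to0$, this converges to $F^\lambda(z)$ uniformly on $A$, by (L2) and the continuity of $F^\lambda$ on $\barH$. Also $\lambda_h\oplus\nu\to\lambda$ uniformly. Hence there is $r>0$ such that $\xi=\lambda_h\oplus\nu$ satisfies \eqref{e:close} whenever $h<r$ and $\|\nu\|<r$.

By scaling, $p=\P(\gamma^\kappa(h)\in\H)$ does not depend on $h$. It is positive, since otherwise $\gamma^\kappa$ would be real at all rational times, hence at all times, and its hulls would have no capacity. Fix $h<r\wedge T$ so small that $\P(\sup_{[0,h]}\sqrt\kappa|B|\ge r)<p$. Then
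\begin{equation*}
N=\{\nu\in\Omega_h:\|\nu\|<r,\ \gamma^\nu(h)\in\H\}
\end{equation*}
has positive probability. It contains the zero driver, whose trace is $2i\sqrt t$, so it is large.

Fix $\nu\in N$. The continuous map $F^\nu$ sends $\H$ into $\H$ and $0$ to $\gamma^\nu(h)\in\H$. Thus $F^\nu(A)$ is a compact subset of $\H$. By (L3), the set of drivers $\mu$ on $[0,T-h]$ with
\begin{equation*}
\|\mu\oplus\nu-\lambda\|<\varepsilon\qquad\text{and}\qquad\sup_{z\in A}|F^\mu(F^\nu(z))-F^\lambda(z)|<\varepsilon
\end{equation*}
is therefore open. It contains $\lambda_h$, so by (a) its intersection with $\Omega_{T-h}$ is large. For $\mu$ in this intersection, $\xi=\mu\oplus\nu$ lies in $\Omega_T$ and satisfies \eqref{e:close}. Now apply (b).
\end{proof}

\section{Proof that simple traces lie in the support}\label{s:follow}

\begin{lemma}\label{l:follow}
If a simple trace $\gamma$ on $[0,T]$ follows a route $\cU$, then $\{\xi\in\Omega_T:\gamma^\xi\text{ follows }\cU\}$ is large.
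\end{lemma}

\begin{proof}
We use induction on the length $n$ of the route, for all $T$, $\gamma$ and $\cU$ simultaneously. Let $\lambda$ be the driver of $\gamma$. If $n=1$, then $K^\lambda=\gamma[0,T]\subseteq U_1$, and the claim follows from (L3) and (a).

Let $n\ge2$, and split $\lambda=\lambda_1\oplus\lambda_2$ at time $t_1$. By (L4), $\beta=\gamma^{\lambda_2}$ is a simple trace, so its range $A$ is a compact subset of $\H\cup\{0\}$. Apply Lemma \ref{l:step} to $\lambda_1$ and $A$. If $\varepsilon$ is small enough, then every $\mu$ in the resulting large set has the following two properties.
\begin{itemize}
\item $\gamma^\mu[0,t_1]\subseteq K^\mu\subseteq U_1$. This holds by (L3), because $K^{\lambda_1}=\gamma[0,t_1]\subseteq U_1$.
\item $\beta$ follows $\cU^\mu$. Indeed, $F^\mu\circ\beta$ is within $\varepsilon$ of $F^{\lambda_1}\circ\beta=\gamma(t_1+\cdot)$, and each $\gamma[t_{k-1},t_k]$ is a compact subset of the open set $U_k$.
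\end{itemize}
For each such $\mu$, the induction hypothesis for $\beta$ and $\cU^\mu$ shows that $\gamma^\nu$ follows $\cU^\mu$ for a large set of $\nu\in\Omega_{T-t_1}$. We conclude by \eqref{e:split} and (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Apply Lemma \ref{l:follow} to the route \eqref{e:route} with a sufficiently fine partition.
\end{proof}

\section{Proof that SLE is a limit of simple traces}\label{s:approx}

We first disregard the capacity parametrisation.

\begin{lemma}\label{l:simple}
Let $\cU$ be a route with times $t_0,\dots,t_n$, and let $\xi=\xi_1\oplus\dots\oplus\xi_n$ with $\xi_k\in\Omega_{t_k-t_{k-1}}$. If $\gamma^\xi$ follows $\cU$, then some simple curve follows $\cU$.
\end{lemma}

\begin{proof}
We use induction on $n$. The range of a path contains an arc between its endpoints, so there is an arc $J\subseteq\gamma^\xi[0,t_1]\subseteq U_1$ from $0$ to $\gamma^\xi(t_1)$. (If these points coincide, let $J=\{0\}$.) For $n=1$, put $\alpha=J$.

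For $n\ge2$, \eqref{e:split} and the induction hypothesis give a simple curve $\beta$ that follows $\cU^{\xi_1}$. The curve $F^{\xi_1}\circ\beta$ starts at $\gamma^\xi(t_1)$. Afterwards it is injective and stays in $\H\setminus K^{\xi_1}$, which is disjoint from $J$. Let $\alpha$ be $J$ followed by $F^{\xi_1}\circ\beta$.

In both cases $\alpha$ is an injective path in $\barH$ starting at $0$. For $y>0$, the segment $[0,iy]$ followed by $\alpha+iy$ is then a simple curve, since $\alpha+iy$ lies in $\{\Im z\ge y\}$. Parametrise it so that it traverses $[0,iy]$ and $J+iy$ during $[0,t_1]$, and equals $F^{\xi_1}(\beta(t-t_1))+iy$ at later times $t$. By compactness it follows $\cU$ when $y$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:approx}]
By (L5), almost surely the increments of $\sqrt\kappa B$ over each of the countably many intervals $[\frac{k-1}n,\frac kn]$ generate a trace. On this event, Lemma \ref{l:simple} applied to the routes \eqref{e:route} with $t_k=k/n$ gives simple curves $\sigma_m$ on $[0,1]$ with $\|\sigma_m-\gamma^\kappa\|\to0$.

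The functions $a_m(t)=\frac12\hcap\sigma_m[0,t]$ are continuous and strictly increasing by (L4). By (L6), $a_m(t)\to t$ for every $t$, and by monotonicity the convergence is uniform. Hence
\begin{equation*}
t\longmapsto a_m(1)^{-1/2}\,\sigma_m\bigl(a_m^{-1}(a_m(1)\,t)\bigr),\qquad t\in[0,1],
\end{equation*}
converges uniformly to $\gamma^\kappa$. These curves are simple and have capacity $2t$ at time $t$, so $\gamma^\kappa\in\cS$.
\end{proof}

\section{Further characterisations of the support and remarks}\label{s:further}

Proposition \ref{p:main} shows that $\cD$ may be replaced in Theorem \ref{t:main} by any subset that contains the piecewise linear drivers, such as the Cameron--Martin space. Moreover, we used only four properties of piecewise linear drivers: they are dense, closed under $\oplus$, include zero, and have locally vanishing $1/2$-H\"older seminorm. Smooth drivers that are constant near both endpoints have these properties too, so $\cS$ is also the closure of the set of traces with smooth drivers. This recovers the corresponding descriptions in \cite[Section 6]{TY}. By \cite{Yuan}, $\cS$ is in fact the set of all Loewner traces on $[0,1]$ starting at $0$.

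Our argument is qualitative. It gives no explicit lower bound for $\P(\|\gamma^\kappa-\gamma\|<\varepsilon)$, and the piecewise linear drivers it produces need not be the interpolations studied in \cite{Tran}. It also does not address the question from \cite{TY} about the support in H\"older and $p$-variation topologies.

\end{document}
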